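# Quasi-integrability to all orders near a dark soliton of the Gross–Pitaevskii equation in a harmonic-oscillator potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the one-dimensional repulsive Gross–Pitaevskii equation (GPE) in a harmonic trap show quasi-discrete power spectra and no systematic decay of an oscillating dark soliton. We prove a quantitative form of this quasi-integrability for the full equation, with no mode truncation, added potential or assumption of weak nonlinearity. For every norm outside a countable set and every $q$, all finite-energy solutions starting $\varepsilon$-close to the black soliton remain $O(\varepsilon)$-close to it, up to a phase, for times $\varepsilon^{-q}$. During this time the soliton's oscillation energy, the total sound energy, and all but finitely many of the individual sound actions are conserved up to $O(\varepsilon^3)$. The reason is arithmetic. In the Thomas–Fermi limit the soliton frequency $1/\sqrt2$ is not a rational combination of the sound frequencies $\sqrt{n(n+1)/2}$, and analyticity carries this property to all but countably many norms.

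*Keywords:* dark soliton, integrability, Gross–Pitaevskii equation, sound waves, Bogoliubov modes, normal form

## 1. Introduction

Trapped one-dimensional (1D) Bose gases can resist thermalization for very long times [1]. Their mean-field model, the GPE, is integrable in free space, but a harmonic trap spoils this structure. A dark soliton is a sensitive probe of the resulting dynamics. It oscillates at about $1/\sqrt2$ times the trap frequency [2] and emits sound, yet in simulations it reabsorbs the sound and does not decay [3].

Bland, Parker, Proukakis and Malomed [4] studied this behaviour using the GPE and its 16-mode Galerkin truncation. They found quasi-discrete power spectra, interpreted them as quasi-integrability, and left a mathematical explanation open. Biasi, Evnin and Malomed [5] later related such spectra to equidistant linear levels, by a perturbative argument at weak nonlinearity and by simulations at strong nonlinearity.

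The rigorous results closest to this problem concern small solutions of modified equations. Long-time conservation of actions was proved with a random Hermite multiplier [6] or a random potential [7] added to the trap. Quasi-periodic solutions were constructed with a generic added potential [8]. These additions serve to remove the resonances of the oscillator.

For the unmodified trap, Pelinovsky and Kevrekidis [9] proved linear stability of the dark soliton at small norm and constructed periodic orbits along the dipole mode. They also derived the large-norm frequencies formally, and noted that very high harmonics of $1/\sqrt2$ come arbitrarily close to sound frequencies.

Linear stability does not settle the question, because the soliton's oscillation mode has negative energy. A resonance with the sound can make both grow at constant total energy [10]. Direct estimates exclude this only for times of order $1/\varepsilon$, where $\varepsilon$ is the size of the perturbation.

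Here we reach times $\varepsilon^{-q}$, with arbitrary $q$, in the exact harmonic trap. We use the idea of Bernier and Grébert [11] of removing from the Hamiltonian only those terms that affect a chosen action. We also use analytic dependence on a single parameter, as in degenerate KAM theory [12]. The main new ingredient is the proof of non-resonance, in which the only parameter is the norm of the solution itself.

Section 2 sets up the mode expansion. Section 3 states and proves the main theorem, and Section 4 discusses its scope. The spectral facts on which it rests are proved in Appendices A and B.

## 2. The Bogoliubov-mode expansion and its validity

We consider the scaled GPE
$$
i\psi_t=H_0\psi+|\psi|^2\psi,\qquad H_0=-\tfrac12\partial_x^2+\tfrac12x^2. \tag{1}
$$
It conserves the norm $N=\int|\psi|^2dx$ and the energy $E=\langle H_0\psi,\psi\rangle+\frac12\int|\psi|^4dx$. The energy space $\Sigma$, with $\|\psi\|^2=\langle H_0\psi,\psi\rangle$, is an algebra, and (1) is globally well posed in it.

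We recall some standard facts. For each $\mu>3/2$ there is a unique black soliton $e^{-i\mu t}\phi(x)$, with $\phi$ odd and positive for $x>0$. It decays as $\phi\sim Cx^{\mu-1/2}e^{-x^2/2}$, with $\phi'/\phi=-x+O(1/x)$. The operators
$$
L_-=H_0-\mu+\phi^2,\qquad L_+=H_0-\mu+3\phi^2
$$
satisfy
$$
L_-\phi=0,\qquad L_+\phi'=-x\phi,\qquad L_-(x\phi)=-\phi'. \tag{2}
$$
On odd functions $L_+>L_-\ge0$. Hence $\phi$ is analytic in $\mu$, and $dN/d\mu=2\langle\phi,L_+^{-1}\phi\rangle>0$. Every $N>0$ corresponds to exactly one $\mu$.

Let $\Pi$ be the $L^2$ projection orthogonal to $\phi$, and let $\Sigma_\perp=\Pi\Sigma$. For $w=f+ig\in\Sigma_\perp$, the linearized dynamics $f_t=L_-g$, $g_t=-\Pi L_+f$ has the Hamiltonian
$$
K_2(w)=\langle L_+f,f\rangle+\langle L_-g,g\rangle .
$$
Modes carry a label $j\in\{s,1,2,\dots\}$. The label $s$ denotes the soliton's oscillation, and $n\ge1$ denotes sound.

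**Proposition 1.** *For every $\mu>3/2$ there are frequencies $\omega_j>0$, analytic in $\mu$, and real functions $f_j,g_j\in\Sigma_\perp$, such that every $w\in\Sigma_\perp$ has a unique expansion*
$$
w=\sum_j(f_j\,\mathrm{Re}\,b_j+ig_j\,\mathrm{Im}\,b_j).
$$
*The linear flow $U(t)$ acts as $b_j\mapsto e^{-i\omega_jt}b_j$. In terms of the actions $I_j=|b_j|^2$,*
$$
K_2=-\omega_sI_s+\sum_{n\ge1}\omega_nI_n,\qquad \|w\|^2\asymp\omega_sI_s+\sum_{n\ge1}\omega_nI_n. \tag{3}
$$
*The dipole frequency is $\omega_1=1$.*

**Proposition 2.**

*(a) As $\mu\to\infty$, $\omega_s\to1/\sqrt2$ and $\omega_n\to\sqrt{n(n+1)/2}$ for each $n$.*

*(b) For fixed $\mu$, the distance from $\omega_n+\mu-\frac12$ to the integers tends to zero as $n\to\infty$.*

*(c) As $\delta=\mu-\frac32\to0$, for each $n\ge2$,*
$$
\omega_n=n+(d_n-1)\delta+O(\delta^2),\qquad d_n=\frac43\,\frac{4\ell-1}{2\ell-1}\binom{2\ell}{\ell}4^{-\ell},\quad \ell=n+1.
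$$

The values in (a) are known from formal asymptotics [2, 9, 13], and (c) is an explicit form of Proposition 2 of [9]. The appendices give proofs of both propositions in the generality needed here.

### 2.1. Mode amplitudes of nonlinear solutions

We remove the overall phase as in [14]. Let $\psi$ be close to the circle $\{e^{i\vartheta}\phi\}$ and have norm $N+\nu$. Let $\phi_\nu$ be the black soliton of that norm, and put
$$
\vartheta=\arg\int\psi\phi\,dx,\qquad w=\Pi(e^{-i\vartheta}\psi-\phi_\nu).
$$
The amplitudes $b_j(t)$ and actions $I_j(t)$ of a solution are those of $w(t)$.

With $\hat\phi=\phi/\sqrt N$, we have
$$
e^{-i\vartheta}\psi=\rho\hat\phi+z,\qquad z=\Pi\phi_\nu+w,\qquad \rho=\big(N+\nu-\|z\|_{L^2}^2\big)^{1/2}.
$$
Let $\Psi$ be the right-hand side of (1) evaluated at $\rho\hat\phi+z$. Projecting (1) gives $\rho\dot\vartheta=-\mathrm{Re}\langle\Psi,\hat\phi\rangle$ and $i\dot z=\Pi\Psi+\dot\vartheta z$. This is the Hamiltonian equation
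$$
i\dot w=\partial K/\partial\bar w,\qquad K=E(\rho\hat\phi+z)-E(\phi_\nu)=K_2(w)+P(w,\nu). \tag{4}
$$
Since $w=0$ is an equilibrium for each $\nu$, we have $P=O\big(\|w\|^2(\|w\|+|\nu|)\big)$.

The only term of $K$ with an unbounded vector field is $\langle H_0w,w\rangle$, and it belongs to $K_2$. Indeed, $\Sigma$ is an algebra, and $H_0\phi_\nu\in\Sigma$ depends analytically on $\nu$ by the stationary equation. Thus $V_P=-i\,\partial P/\partial\bar w$ is real analytic near the origin, as a map from $\Sigma_\perp\times\mathbb R$ to $\Sigma_\perp$.

## 3. Proving quasi-integrability in the 1D harmonic-oscillator potential

Write $n(n+1)/2=dy^2$ with $d$ square-free. The indices sharing one value of $d$ form a *class*. Let $n_*$ be the smallest member of the class of $n$.

**Theorem.** *There is a countable set $\mathcal N\subset(0,\infty)$ with the following property. Let $\phi$ have norm $N\notin\mathcal N$, and let $q\ge1$ be an integer. There are $C,\varepsilon_0>0$ such that every solution of (1) with $\|\psi(0)-\phi\|\le\varepsilon\le\varepsilon_0$ satisfies the following for $|t|\le\varepsilon^{-q}$.*

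*(a) The soliton is stable, and its energy and that of the sound are separately conserved:*
$$
\inf_\vartheta\|\psi(t)-e^{i\vartheta}\phi\|\le C\varepsilon,
$$
$$
|I_s(t)-I_s(0)|+\Big|\sum_{n\ge1}\omega_n\big(I_n(t)-I_n(0)\big)\Big|\le C\varepsilon^3 .
$$

*(b) For every $n$ outside a finite set depending only on $q$,*
$$
|I_n(t)-I_n(0)|\le C_n\varepsilon^3 .
$$
*In particular, this holds whenever $n(n+1)/2$ is not a square and $q\le4n_*$.*

The actions are of order $\varepsilon^2$, so the relative errors are of order $\varepsilon$. The last condition covers, for example, the breathing mode $n=2$ up to times $\varepsilon^{-8}$.

### 3.1. Absence of resonances

For a finitely supported integer vector $k=(k_j)$, write $|k|=\sum|k_j|$. For integers $l,m$, consider the analytic function
$$
\Lambda(\mu)=k\cdot\omega(\mu)+l\big(\mu-\tfrac12\big)+m. \tag{5}
$$
There are countably many such functions, and each one that is not identically zero has countably many zeros. Let $\mathcal N$ be the set of norms corresponding to all these zeros.

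Call a mode $j$ *$r$-isolated* if no function (5) with $k_j\ne0$ and $|k|\le r$ vanishes identically.

**Lemma 1.**

*(i) The mode $s$ is $r$-isolated for every $r$.*

*(ii) A mode $n$ with $d\ne1$ is $r$-isolated for $r\le4n_*+2$.*

*(iii) For each $r$, all but finitely many modes are $r$-isolated.*

*Proof.* Suppose $\Lambda\equiv0$ and $|k|\le r$. Letting $\mu\to\infty$ gives first $l=0$, and then
$$
\tfrac12k_s\sqrt2+\sum_nk_n\sqrt{n(n+1)/2}+m=0. \tag{6}
$$
Square roots of distinct square-free integers are linearly independent over $\mathbb Q$ [15]. Hence (6) splits according to the value of $d$.

(i) The class $d=2$ is empty. It would require $n(n+1)=(2y)^2$, whereas $n^2<n(n+1)<(n+1)^2$. Therefore $k_s=0$.

(ii) The members $n_1=n_*<n_2<\cdots$ of a class solve Pell's equation $(2n+1)^2-8dy^2=1$. Thus
$$
2n_i+1+y_i\sqrt{8d}=\alpha^i,
$$
where $\alpha$ is the fundamental solution. With $y_0=0$, this gives
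$$
y_{i+1}=2(2n_*+1)y_i-y_{i-1}>(4n_*+1)y_i .
$$
For $d\ne1$, equation (6) implies $\sum_ik_{n_i}y_i=0$. If this relation is nontrivial, cancelling its highest term requires lower terms with $\sum|k_{n_i}|\ge4n_*+2$. Hence $|k|\ge4n_*+3$.

(iii) By the preceding argument, all indices with $k_n\ne0$ lie in a finite collection of classes, depending only on $r$. Let $n$ be the largest such index. We show that it is bounded in terms of $r$. Proposition 2(c) gives
$$
\sum_{n'\ge2}k_{n'}(d_{n'}-1)=0. \tag{7}
$$
The exponent of $2$ in the rational number $d_n$ is $\beta(n+1)-2n$, where $\beta$ denotes the sum of binary digits. For large $n$, the exponent of $2$ in $k_nd_n$ is therefore negative and at most $-2n+O(\log n)$.

Another term of (7) must have an exponent at least as low. So there is an index $n'<n$ with $k_{n'}\neq0$ and $n-n'=O(\log n)$.

Each class grows geometrically, so for large $n$ these two indices lie in different classes. Since $2n_i+1=(\alpha^i+\alpha^{-i})/2$, we obtain
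$$
|\alpha^i-\alpha'^{\,i'}|=O(\log n),\qquad \alpha^i\asymp n .
$$
The two powers are irrational elements of different quadratic fields, so they are unequal.

Baker's theorem [16, Theorem 3.1] implies that, for fixed positive algebraic $\alpha,\alpha'$, a nonzero value of $|\alpha^i\alpha'^{-i'}-1|$ is at least $c\max(i,i',2)^{-C}$. Hence $|\alpha^i-\alpha'^{\,i'}|\ge cn(\log n)^{-C}$. This is a contradiction for large $n$. ∎

**Lemma 2.** *If $N\notin\mathcal N$ and $j$ is $r$-isolated, then*
$$
\gamma=\inf\{|k\cdot\omega|:\ k_j\ne0,\ |k|\le r\}>0 .
$$

*Proof.* Otherwise, take a sequence of such combinations tending to zero. Write each as a sum of at most $r$ signed frequencies, without cancelling pairs. Along a subsequence the number of terms and their signs are fixed, and each index is either fixed or tends to infinity.

By Proposition 2(b), each index of the second kind contributes an integer plus $\pm(\mu-\frac12)+o(1)$. In the limit, a function (5) with $k_j\neq0$ and $|k|\le r$ vanishes at $\mu$. It is not identically zero, which contradicts $N\notin\mathcal N$. ∎

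### 3.2. Approximate integrals of motion

**Lemma 3.** *If $N\notin\mathcal N$ and $j$ is $r$-isolated, there is a polynomial $J(w,\nu)$ such that, for solutions of (4) near the origin,*
$$
|J-I_j|\le C(\|w\|+|\nu|)^3,\qquad |dJ/dt|\le C(\|w\|+|\nu|)^{r+1}.
$$

*Proof.* Let $\mathcal P_m$ consist of the continuous real polynomials $Q(w,\nu)$ that are homogeneous of degree $m$, vanish to second order at $w=0$, and have a continuous polynomial vector field $V_Q$ with values in $\Sigma_\perp$.

With $\{Q,Q'\}=dQ'\cdot V_Q$, we have $\{\mathcal P_m,\mathcal P_{m'}\}\subset\mathcal P_{m+m'-2}$. The action $I_j$ and the Taylor terms of $P$ belong to these spaces.

Write $\mathcal DQ=\{K_2,Q\}=\frac{d}{dt}Q\circ U(t)|_{t=0}$. We say that $\mathcal DQ$ exists if this expression, computed on finite sums of modes, extends to an element of $\mathcal P_m$. The operator $\mathcal D$ obeys the Leibniz rule for brackets.

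*The homological equation.* Let $Q\in\mathcal P_m$ with $m\le r$. Let $Z$ be its average over the phase of $b_j$, so that $\{Z,I_j\}=0$. On finite sums of modes, $Q-Z$ consists of monomials which $U(t)$ multiplies by $e^{-i(k\cdot\omega)t}$, with $k_j\ne0$ and $|k|\le r$. By Lemma 2, $|k\cdot\omega|\ge\gamma$.

We divide by these frequencies using a Fourier filter, as in [17]. Choose a real $\zeta\in L^1(\mathbb R)$ such that
$$
\int\zeta(t)e^{-i\Omega t}dt=i/\Omega\qquad\text{for }|\Omega|\ge\gamma .
$$
Such a $\zeta$ exists because a smooth odd continuation of $1/\Omega$ lies in $H^1(\mathbb R)$. Put
$$
\chi=\int\zeta(t)\,(Q-Z)\circ U(t)\,dt .
$$
By (3), $U(t)$ is a uniformly bounded, strongly continuous symplectic group on $\Sigma_\perp$. Hence $\chi\in\mathcal P_m$. Checking on monomials gives $\mathcal D\chi=Q-Z$.

*Iteration.* Apply this construction successively for $m=3,\dots,r$, each time to the degree-$m$ term of the current Hamiltonian. As formal power series, with $\mathcal T=e^{\{\chi_r,\cdot\}}\cdots e^{\{\chi_3,\cdot\}}$,
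$$
\mathcal TK=K_2+Z_3+\dots+Z_r+(\text{degree}\ge r+1).
$$
Let $J$ be the sum of the terms of degree at most $r$ in $\mathcal T^{-1}I_j$. These terms are iterated brackets of $I_j$ with the $\chi_m$, so $\mathcal DJ$ exists.

Since $\{K,\mathcal T^{-1}I_j\}=\mathcal T^{-1}\{\mathcal TK,I_j\}$, the analytic function $\mathcal DJ+\{P,J\}$ has no Taylor terms of degree at most $r$.

This function equals $dJ/dt$ along every finite-energy solution. Indeed, $\frac{d}{dt}J\circ U(t)=(\mathcal DJ)\circ U(t)$ holds on $\Sigma_\perp$ by density. Duhamel's formula gives $w(t+\tau)=U(\tau)w(t)+\tau V_P+o(\tau)$ in $\Sigma_\perp$. ∎

### 3.3. Proof of the theorem

Initially $|\nu|+\|w(0)\|\le C\varepsilon$. Take $r=q+2$ and a large constant $M$. As long as $\|w\|\le M\varepsilon$ and $|t|\le\varepsilon^{-q}$, Lemmas 1(i) and 3 give
$$
|I_s(t)-I_s(0)|\le C_M\big(\varepsilon^3+|t|\varepsilon^{q+3}\big)\le 2C_M\varepsilon^3 .
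$$
Conservation of $K$ gives $|K_2(t)-K_2(0)|\le C_M\varepsilon^3$. By (3),
$$
\|w(t)\|^2\le C(K_2+2\omega_sI_s)\le C_1\varepsilon^2+C_M'\varepsilon^3,
$$
where $C_1$ is independent of $M$.

Choose $M^2>2C_1$, and then $\varepsilon_0$ small. By continuity, $\|w\|$ cannot reach $M\varepsilon$ during this time. The sound energy equals $K_2+\omega_sI_s$, so (a) follows.

With this bound on $w$, Lemma 3 applies to every $(q+2)$-isolated mode. Parts (ii) and (iii) of Lemma 1 then give (b). Any $n$-dependent smallness condition on $\varepsilon$ can be absorbed into $C_n$, because $I_n=O(\varepsilon^2)$. ∎

### 3.4. Power spectra

Let $j$ be a mode covered by the theorem, with $I_j(0)\ge c\varepsilon^2$. For a nonzero smooth window $\chi$ supported in $[-1,1]$, and $T\le\varepsilon^{-q}$, define
$$
S_j(\omega)=\Big|\int\chi(t/T)\,b_j(t)e^{i\omega t}dt\Big|^2 .
$$
The theorem gives $\dot b_j+i\omega_jb_j=O(\varepsilon^2)$ and $|b_j|^2\asymp\varepsilon^2$ throughout the window, for small $\varepsilon$. By Plancherel's identity,
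$$
\frac{\int(\omega-\omega_j)^2S_j\,d\omega}{\int S_j\,d\omega}\le C\big(\varepsilon^2+T^{-2}\big).
$$
Thus the mode produces one line at $\omega_j$, of width $O(\varepsilon+1/T)$, for observation times of any polynomial length.

## 4. Discussion

Near the black soliton, the harmonically trapped GPE has infinitely many independent approximate integrals at every order. This holds at weak and strong nonlinearity alike, for an open set of finite-energy initial data. In particular, the reversibility of sound emission reported in [3, 4] is established in this regime for all polynomial times.

The trap does have exact and asymptotic resonances, such as $\omega_1=1$ and those implied by Proposition 2(b). At any fixed order they cannot involve the soliton mode. The near-resonances noted in [9] occur only as the order tends to infinity.

The result has three limitations. The perturbation of the black soliton must be small, so the large-amplitude and random initial states of [4, 5] are not covered. The set $\mathcal N$ and the constants are not explicit. Finally, nothing is asserted about infinite times, or about the proportion of phase space filled by invariant tori.

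It remains open whether the finitely many exceptional modes in part (b) can be removed. This would follow if $1,\mu,\omega_2(\mu),\omega_3(\mu),\dots$ were rationally independent as functions of $\mu$.

## Appendix A. Proof of Proposition 1

By parity we work on $x\ge0$, and integrals run over this half-line.

### A.1. The soliton profile

Put
$$
W=\mu-\tfrac12x^2-\phi^2,\qquad p=\phi'/\phi,\qquad e=2\int_x^\infty y\phi^2dy .
$$
Then $\phi''=-2W\phi$, and
$$
e-\phi^4=\phi'^2+2W\phi^2=-\phi^2p'. \tag{A1}
$$

If $W\le0$ at a critical point of $\phi$, then $\phi$ increases forever afterwards, which is impossible. Hence $\phi$ has one critical point $x_m$, a maximum. On $[0,x_m]$, $W$ is positive and decreasing.

We also have
$$
e\ge\phi^4. \tag{A2}
$$
This is clear from (A1) where $W\ge0$. Since $W''=4\phi^2W-1-2\phi'^2$, once $W$ reaches zero it decreases forever. In that region $(e-\phi^4)'=2\phi^2W'<0$, and $e-\phi^4$ tends to zero at infinity.

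Now let $z=x^2/2$, denote $d/dz$ by a dot, and put
$$
v=\phi/x,\qquad S=v^2,\qquad \sigma=-\dot v/v,\qquad \tau=\dot\sigma .
$$
The profile equation becomes
$$
(z^{3/2}v\sigma)^{\displaystyle\cdot}=z^{1/2}vW,\qquad z\tau=z\sigma^2-\tfrac32\sigma+W, \tag{A3}
$$
and $xp=1-2z\sigma$. The first equation shows that $\sigma>0$ on $[0,x_m]$. As $v$ and $W$ decrease there, it also gives $\sigma\ge\frac23W$ on that interval. For $x\ge x_m$ we have $z\sigma\ge\frac12$.

**Lemma A1.** *If $\mu\ge5/2$, then $Y=\tau+\frac23S$ is nonnegative, and $Y(0)>0$.*

*Proof.* For a constant $c$, put $Y_c=\tau+cS$. Differentiating (A3) gives
$$
(z^{5/2}SY_c)^{\displaystyle\cdot}=z^{3/2}SZ_c,\qquad \dot Z_c=\big(2\sigma+4(1-c)zS\big)Y_c+ST_c, \tag{A4}
$$
where
$$
Z_c=\sigma^2-1+(\tfrac52c-2)S+4(1-c)z\sigma S,
$$
$$
T_c=(8-11c)\sigma-4c(1-c)zS-8(1-c)z\sigma^2 .
$$
The function $z^{5/2}SY_c$ vanishes at $0$ and at infinity. For $c\le1$, (A4) shows that $T_c>0$ at any negative minimum of this function. Since $T_1=-3\sigma<0$, we conclude that $\tau\ge-S$.

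Now take $c=2/3$ and drop the subscript.

*The value at the origin.* We have $(\phi'^2-W^2)'=2xW$ and $2xW=-(xp)'+p(1-xp)$. On $(0,x_m)$, $0<xp<1$. Therefore
$$
\mu^2-S(0)=W(x_m)^2+1+\int_0^{x_m}p(1-xp)\,dx>1 .
$$
As $\sigma(0)=2\mu/3$, it follows that
$$
\tfrac52Y(0)=Z(0)>(\mu^2-6)/9>0 .
$$

*The sign of $T$.* Put $a=z\sigma$ and $b=z^2S$, and let
$$
\Gamma=\tfrac32zT=a-\tfrac43b-4a^2 .
$$
At a positive zero of $\Gamma$ we have $b=\frac34a(1-4a)$. Hence $a<\frac14$ and $x<x_m$. At such a point,
$$
z\dot\Gamma=(1-8a)(a+z^2\tau)-2a(1-4a)(1-a).
$$
The bounds $\tau\ge-S$ and $\sigma\ge\frac23W$ give
$$
0<a-b\le a+z^2\tau\le a+a^2 .
$$
So $\dot\Gamma<0$ if $a\ge\frac18$. If $a<\frac18$, then $z\dot\Gamma\le-a(1-3a+16a^2)<0$. Thus $T$ crosses zero only downwards.

*Conclusion.* If $z^{5/2}SY$ had a negative minimum at $z_0$, then $T>0$ on $(0,z_0]$. Starting from $Y(0),Z(0)>0$, the system (A4) would keep both functions positive up to $z_0$. This is a contradiction. ∎

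### A.2. Two quadratic forms

Define
$$
A(f)=\int\big[\tfrac12f'^2+(\tfrac12x^2+3\phi^2-\mu)f^2\big]dx,\qquad B(f)=\int fL_-^{-1}f\,dx .
$$
The squared frequencies are the eigenvalues $\lambda$ of $A-\lambda B$.

In the odd sector we restrict to $f\perp\phi$, and both forms are positive definite. In the even sector $L_-$ is invertible and has exactly one negative eigenvalue, because $\phi$ has one node.

We use hydrodynamic variables,
$$
\xi=\phi^{-2}\int_x^\infty\phi f\,dy,\qquad \eta=\xi',\qquad f=-2\phi'\xi-\phi\eta .
$$
By (2),
$$
L_+f/\phi=2x\xi-(4W+2\phi^2)\eta+2p\eta'+\tfrac12\eta''.
$$
Differentiating and using (A1) gives
$$
\phi^2(L_+f/\phi)'=2\phi^2\xi+\big[\tfrac12(\phi^2\eta')'-(3e-\phi^4)\eta\big]'. \tag{A5}
$$

Let $\mathcal X$ be the space of real finite-energy functions on the half-line with $\int\phi f=0$. It has codimension one in the even sector. The odd sector is its subspace $\xi(0)=0$. On $\mathcal X$,
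$$
B=2\int\phi^2\xi^2dx,\qquad A-B=\int\big[(3e-\phi^4)\eta^2+\tfrac12\phi^2\eta'^2\big]dx. \tag{A6}
$$
The first formula follows from $L_-(\phi\theta)=-(\phi^2\theta')'/(2\phi)$, with $\theta'=2\xi$. For the second, multiply (A5) by $\xi$ and integrate by parts. The two boundary terms $\pm3\phi'(0)^2\xi(0)\eta(0)$ cancel. This proves (A6) for smooth compactly supported $f$, and the general case follows by density.

By (A2), $A\ge B$ on $\mathcal X$, with equality only for $f\propto\phi'$.

### A.3. A positive solution

For every $\omega>0$, the system
$$
L_+F=-\omega G,\qquad L_-G=-\omega F
$$
has a finite-energy solution on the half-line with $F/\phi$ and $G/\phi$ positive and decreasing. To construct it, write the system as
$$
\big(\phi^2(F/\phi)'\big)'=4\phi^3F+2\omega\phi G,\qquad \big(\phi^2(G/\phi)'\big)'=2\omega\phi F. \tag{A7}
$$
The solution with $F=G=0$ and $F'=G'=-1$ at a point $x_1$ has the stated signs on $(0,x_1)$. Normalize its Cauchy data at $0$ and let $x_1\to\infty$ along a subsequence.

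The limit is nontrivial, and both ratios are nonnegative and nonincreasing. If either vanished at some $x>0$, both would vanish from there on, so they are positive. Positivity also forces $\phi^2(F/\phi)'$ and $\phi^2(G/\phi)'$ to tend to zero at infinity.

For two solutions of $L_+f=\omega g$, $L_-g=\omega f$, the Wronskian
$$
f_1'f_2-f_1f_2'+g_1'g_2-g_1g_2'
$$
is constant. It is zero if both have finite energy. Hence the finite-energy solutions form a space of dimension at most two.

At $\omega=1$, the Wronskian of $(F,-G)$ with $(-\phi',x\phi)$ gives $F'(0)=0$.

**Lemma A2.** *If $\omega=1$ and $\mu\ge5/2$, then $G'(0)<0$.*

*Proof.* Let $\theta=G/\phi$, and form $\xi,\eta$ from $f=F$. By (A7), $\theta'=-2\xi$. Also $\theta(\infty)=0$: otherwise (A7) would give $(F/\phi)'\le-c/x$ for large $x$, contradicting $F>0$.

By (A7), $\xi$ and its derivatives grow at most polynomially. Equation (A5) therefore gives
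$$
(\phi^2\eta')'=2(3e-\phi^4)\eta .
$$
Put $h=-x^3\eta$. Expanding at the origin gives $h=h(0)+O(x^4)$, with $h(0)>0$. By (A1), $e=\phi^4+S(1+\sigma x^2+\tau x^4)$, so the equation becomes
$$
(Sx^{-4}h')'=6SYx^{-2}h .
$$
By Lemma A1, $Sx^{-4}hh'$ is nondecreasing. It vanishes at infinity, so $h^2$ is nonincreasing. Moreover, $h$ is not constant, since $Y(0)>0$.

Finally, $(\theta-x\theta')'=-2h/x^2$ is integrable at infinity. Together with $\theta(\infty)=0$, this gives $\theta-x\theta'=2\int_x^\infty hy^{-2}dy$. Comparing constant terms as $x\to0$,
$$
\frac{G'(0)}{\phi'(0)}=2\int_0^\infty\frac{h(y)-h(0)}{y^2}\,dy<0. \qquad∎
$$

### A.4. Diagonalization

In the even sector, (2) gives $A(\phi',f)=B(\phi',f)=-\int x\phi f$, and $B(\phi')>0$. Let $\mathcal Y=\{f:\int x\phi f=0\}$ be the complement of this dipole mode. We claim that $A-\lambda_*B$ is positive definite on $\mathcal Y$, where $\lambda_*=1$ for $\mu\ge5/2$ and $\lambda_*=4$ for $\mu<5/2$.

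*The case $\mu\ge5/2$.* Take $F,G$ at $\omega=1$, and put $\beta=G'(0)/\phi'(0)<0$. In the even sector, $L_+F=-G$ and $L_-^{-1}F=-G+\beta\phi$. Thus
$$
(A-B)(F,f)=-\beta\int\phi f .
$$
This vanishes for $f\in\mathcal X$ and is positive for $f=F$. The claim follows from (A6).

*The case $\mu<5/2$.* The first even eigenvalue of $L_-$ lies in $[\frac12-\mu,0)\subset(-2,0)$. The third is at least $\frac92-\mu>2$. Hence
$$
A-4B\ge L_--4L_-^{-1}
$$
is positive definite on a subspace of codimension one. It is negative on $\phi'$, so it is positive definite on the orthogonal complement $\mathcal Y$.

*The eigenbasis.* The form $A-\lambda_*B$ is thus an equivalent energy norm on $\mathcal Y$. Relative to it, $B$ is compact and nondegenerate, with one negative direction. The spectral theorem gives a complete orthogonal basis. One vector has $B<0$ and eigenvalue $\lambda_s<\lambda_*$. The others have $B>0$ and eigenvalues $\lambda_*<\lambda_3\le\lambda_5\le\cdots$.

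At $\omega=1$ we have $A(F)=-\int FG<0$, for every $\mu$. So $A$ has a negative direction, which forces $\lambda_s>0$. Put $\lambda_1=1$. The odd sector similarly has a basis with eigenvalues $1<\lambda_2\le\lambda_4\le\cdots$.

Set $\omega_j=\sqrt{\lambda_j}$ and $g_j=\omega_jL_-^{-1}f_j$. Normalize $\langle f_j,g_j\rangle$ on the whole line to $-1$ for $j=s$, and to $+1$ otherwise.

The $g_j$ are orthogonal for the form of $L_-$, which is coercive on the complement of $g_s$ in $\Sigma_\perp$. They are complete, since a function orthogonal to all of them for this form is $L^2$-orthogonal to every $f_j$. This proves (3) and the formula for $U(t)$.

*Analyticity.* Each $\lambda_n$ with $n\ge2$ is simple within its sector. Otherwise its eigenspace would contain all finite-energy half-line solutions, including $(F,-G)$. But $A(F)<0$, whereas $A$ is positive on that eigenspace.

Since $\langle f_j,g_j\rangle\ne0$, the frequency $\omega_j$ has no Jordan block as an eigenvalue of $(f,g)\mapsto(L_-g,L_+f)$. This family of operators is analytic in $\mu$ and has compact resolvent. Its simple eigenvalues are therefore analytic [18].

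The only coincidence not yet excluded within a sector is $\omega_s=\omega_1$. Near such a point the sum of the two eigenvalues is analytic, and $\omega_1\equiv1$. Hence $\omega_s$ is analytic there too. ∎

## Appendix B. Proof of Proposition 2

Put $R=\sqrt{2\mu}$. In B.1–B.3, constants are independent of large $\mu$.

### B.1. Bounds on the profile

We use the comparison principle for positive solutions [19]. Let $b\ge1$ and $m=\mu-2-(b+2)^2/2\ge1$, and put $T=\tanh(\sqrt m\,x)$. Let $c(x)$ equal $1$ on $[0,b]$, equal $\cos^2(x-b)$ on $[b,b+\pi/2]$, and vanish afterwards.

Since $T'/T\le1$ for $x\ge1$,
$$
-\tfrac12(Tc)''\le\big[m(1-T^2)+2\big]Tc .
$$
Thus $\sqrt m\,Tc$ is a subsolution, and
$$
\phi\ge\sqrt m\tanh(\sqrt m\,x)\quad\text{on }[0,b]. \tag{B1}
$$

We have $\phi^2\le\mu$, since $W(x_m)>0$. On $x>a$, the function $\sqrt m\coth(\sqrt m(x-a))$ with $m=\max(1,\mu-a^2/2)$ is a supersolution. Hence
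$$
\phi^2(x)\le1+\max\big(1,\mu-\tfrac12(x-1)^2\big)\qquad(x\ge1).
$$
By (B1) and $W(x_m)>0$, we also have $x_m\le C$. For $x\ge(1+\delta)R$, (A1) and (A2) give $p^2\ge-2W\ge x^2-R^2$, and so $p\le-c_\delta x$.

These bounds have the following consequences.

1. With $X=x/R$, we have $\phi^2/\mu\to(1-X^2)_+$ for $X>0$, with a uniform Gaussian tail. Also $e/\mu^2\to(1-X^2)_+^2$ uniformly.

2. For $x\ge(1-\delta)R$ and small $\delta$, we have $e\le(8\delta\mu+c_\delta^{-1})\phi^2$. To see this, split the integral defining $e$ at $\max(x,(1+\delta)R)$. Use monotonicity of $\phi$ on the first part and $p\le-c_\delta x$ on the second.

3. On $[0,2]$, with $D=1+\mu e^{-\sqrt\mu x}$,
$$
0\le\mu-\phi^2\le CD,\qquad |\phi''|\le C\sqrt\mu\,D,\qquad |\phi'|\le CD .
$$
The first two bounds follow from (B1) with $b=3$. The third follows by interpolation with step $\mu^{-1/2}$.

4. The rescaled profile $\mu^{-1/2}\phi(y/\sqrt\mu)$ converges to $\tanh y$, locally with all derivatives. Indeed, any limit solves the trap-free equation, vanishes at $0$, and lies between $\tanh y$ and $1$.

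### B.2. The sound modes

Rescale (A6) by $x=RX$ and divide by $\mu R$. The limiting forms of $B$ and $A-B$ are
$$
B_\infty=2\int_0^1(1-X^2)\xi^2dX,\qquad Q_\infty=\int_0^1(1-X^2)^2\xi_X^2\,dX .
$$
Their eigenfunctions are the derivatives $P_n'$ of the Legendre polynomials, with $Q_\infty/B_\infty=n(n+1)/2-1$. Odd $n$ form a complete system for the problem with a free boundary at $0$. Even $n$ form one for the condition $\xi(0)=0$.

We claim that the eigenvalues of $A-\lambda B$ on $\mathcal X$, and on its subspace $\xi(0)=0$, converge in order to these values of $n(n+1)/2$.

The upper bounds follow from the min–max principle, with trial functions $P_n'(x/R)$ and item 1.

For the lower bounds, take finitely many orthogonal eigenfunctions normalized by $B=\mu R$. Since $3e-\phi^4\ge2e$, a subsequence converges uniformly, and weakly in $H^1$, on each interval $0\le X\le1-\delta$. On the span of the limits $\xi_\infty$, the form $Q_\infty$ is bounded by the lower limit of $(A-B)/(\mu R)$.

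It remains to exclude loss of norm at the edge. For $a=(1-\delta)R$, integration by parts gives
$$
2\int_a^\infty x\phi^2\xi^2dx=e(a)\xi(a)^2+2\int_a^\infty e\,\xi\eta\,dx .
$$
By Cauchy–Schwarz and items 1 and 2,
$$
\limsup_{\mu\to\infty}\frac1{\mu R}\int_a^\infty\phi^2\xi^2dx\le C\delta^2\xi_\infty(1-\delta)^2+C\sqrt\delta .
$$
The right-hand side tends to zero along a sequence $\delta\to0$, because $B_\infty(\xi_\infty)<\infty$. The limits are therefore orthonormal, and min–max proves the claim.

This gives Proposition 2(a) for even $n$.

### B.3. The soliton mode

Let $f_0=\chi\phi'$, where $\chi$ is smooth, equals $1$ on $[0,1]$, and is supported in $[0,2]$. By (2) and items 3 and 4,
$$
A(f_0)=-\tfrac12\int(x\chi^2)'(\mu-\phi^2)\,dx+\tfrac12\int\chi'^2\phi'^2dx=-\tfrac12\sqrt\mu\,(1+o(1)).
$$
Next, put
$$
j_0=\int_x^\infty\phi f_0\,dy=\tfrac12\chi(\mu-\phi^2)+\tfrac12\int_x^\infty\chi'(\mu-\phi^2)\,dy=O(D).
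$$
Since $j_0(0)\sim\mu/2$, the function $f_0$ spans a complement of $\mathcal X$ in the even sector.

Write $L_-^{-1}f_0=\phi\theta$. Then $\theta'=2j_0/\phi^2$, and evenness means that the Laurent expansion of $\theta$ at $0$ has no constant term. Integration by parts gives
$$
B(f_0)=2\int_0^\infty\Big[\frac{j_0^2}{\phi^2}-\frac{j_0(0)^2}{\phi'(0)^2x^2}\Big]dx .
$$
By items 3 and 4 and dominated convergence,
$$
B(f_0)\sim\frac{\sqrt\mu}{2}\int_0^\infty\Big[\frac1{\sinh^2y}-\frac1{y^2}-\frac1{\cosh^2y}\Big]dy=-\sqrt\mu .
$$

The coupling to $\mathcal X$ is small. For $f\in\mathcal X$ with $A(f)=1$, (A6) gives
$$
\|\eta\|_{L^2(0,2)}\le C/\mu,\qquad \sup_{[0,2]}|\xi|\le C/\sqrt\mu .
$$
Moreover, $L_+f_0=-\chi x\phi-\chi'\phi''-\frac12\chi''\phi'$ is bounded by $Cx\sqrt\mu$. Therefore
$$
|B(f_0,f)|=2\Big|\int j_0\xi\,dx\Big|\le C,
$$
$$
|A(f_0,f)|\le C\sqrt\mu\int_0^2x\big(|\phi'\xi|+|\phi\eta|\big)dx\le C .
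$$
After replacing $f_0$ by $\mu^{-1/4}f_0$, these cross terms tend to zero.

Fix $\lambda>0$ different from $1/2$ and from every $n(n+1)/2$. By B.2, the form $A-\lambda B$ is uniformly nondegenerate on $\mathcal X$, relative to $A$. For large $\mu$, its number of negative directions in the full even sector is thus
$$
\mathbf 1_{\lambda<1/2}+\#\{n\text{ odd}:\ n(n+1)/2<\lambda\}.
$$
By A.4, the same number equals
$$
\mathbf 1_{\lambda<\lambda_s}+\#\{n\text{ odd}:\ \lambda_n<\lambda\},
$$
with $\lambda_s<1=\lambda_1<\lambda_3<\cdots$. Taking $\lambda<1$ gives $\lambda_s\to1/2$. Taking $\lambda>1$ gives the remaining limits in (a).

### B.4. High modes and weak nonlinearity

Let $u_\ell$ denote the normalized Hermite functions. For a solution of $L_+f=\omega g$, $L_-g=\omega f$, the combinations $u=(f+g)/2$ and $v=(f-g)/2$ satisfy
$$
(H_0-\mu-\omega)u=-\phi^2(2u+v),\qquad (H_0-\mu+\omega)v=-\phi^2(2v+u).
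$$

For (b), fix $\mu$, normalize $(u,v)$ in $L^2$, and let $\omega=\omega_n\to\infty$. The second equation gives $v\to0$ in $L^2$. The first shows that, up to an error $O(1/M)$, $u$ lies in the span of the Hermite functions with $|\ell+\frac12-\mu-\omega|\le M$.

Since $\|u_\ell\|_\infty\to0$, it follows that $\phi^2u\to0$ in $L^2$. Hence $(H_0-\mu-\omega)u\to0$ while $\|u\|_{L^2}\to1$. This proves (b).

For (c), bifurcation from the linear state gives $\phi^2=\delta u_1^2/\int_{\mathbb R}u_1^4+O(\delta^2)$. At $\delta=0$, the eigenvalue $n\ge2$ is simple, with $u=u_{n+1}$ and $v=0$. First-order perturbation theory gives
$$
d_n=2\int_{\mathbb R}u_1^2u_{n+1}^2\Big/\int_{\mathbb R}u_1^4 .
$$
Mehler's formula yields
$$
\sum_{\ell\ge0}t^\ell\int_{\mathbb R}u_1^2u_\ell^2\,dx=\frac{1+t}{2\sqrt{2\pi(1-t)}} .
$$
Reading off the coefficients gives the stated value of $d_n$. ∎

## References

[1] T. Kinoshita, T. Wenger and D. S. Weiss, *Nature* **440** (2006) 900.

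[2] Th. Busch and J. R. Anglin, *Phys. Rev. Lett.* **84** (2000) 2298.

[3] N. G. Parker, N. P. Proukakis, M. Leadbeater and C. S. Adams, *Phys. Rev. Lett.* **90** (2003) 220401.

[4] T. Bland, N. G. Parker, N. P. Proukakis and B. A. Malomed, Probing quasi-integrability of the Gross–Pitaevskii equation in a harmonic-oscillator potential, arXiv:1801.00987.

[5] A. Biasi, O. Evnin and B. A. Malomed, Obstruction to ergodicity in nonlinear Schrödinger equations with resonant potentials, arXiv:2304.10308.

[6] B. Grébert, R. Imekraz and E. Paturel, Normal forms for semilinear quantum harmonic oscillators, arXiv:0808.0995.

[7] C. Abou Khalil, Birkhoff normal form in low regularity for the nonlinear quantum harmonic oscillator, arXiv:2211.13076.

[8] B. Grébert and L. Thomann, KAM for the quantum harmonic oscillator, arXiv:1003.2793.

[9] D. E. Pelinovsky and P. G. Kevrekidis, Periodic oscillations of dark solitons in parabolic potentials, arXiv:0705.1016.

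[10] P. G. Kevrekidis, D. E. Pelinovsky and A. Saxena, *Phys. Rev. Lett.* **114** (2015) 214101.

[11] J. Bernier and B. Grébert, Birkhoff normal forms for Hamiltonian PDEs in their energy space, arXiv:2102.09852.

[12] D. Bambusi, M. Berti and E. Magistrelli, *J. Differential Equations* **250** (2011) 3379.

[13] S. Stringari, *Phys. Rev. A* **58** (1998) 2385.

[14] E. Faou, L. Gauckler and C. Lubich, *Comm. Partial Differential Equations* **38** (2013) 1123.

[15] A. S. Besicovitch, *J. London Math. Soc.* **15** (1940) 3.

[16] A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975).

[17] R. Bhatia, C. Davis and A. McIntosh, *Linear Algebra Appl.* **52/53** (1983) 45.

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chapter VII.

[19] H. Brezis and L. Oswald, *Nonlinear Anal.* **10** (1986) 55.
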